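\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\wf}{\widetilde{f}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sch}{\mathcal{S}}
\newcommand{\g}{\mathbf{g}}
\newcommand{\zb}{\bar{z}}
\newcommand{\RR}{\operatorname{Re}}

\begin{document}

\title[Injectivity of minimal immersions by inversion]
{A short proof of an injectivity criterion for minimal immersions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the criterion of Stowe and Chuaqui for
the injectivity of a Weierstrass--Enneper lift in terms of an arbitrary
conformal metric on the unit disk. The proof uses neither Ahlfors' Schwarzian
for curves nor the Chuaqui--Gevirtz theorem. Their place is taken by one
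pointwise inequality for the conformal factor of an inverted minimal surface,
obtained by completing a square.
\end{abstract}

\maketitle

\section{Introduction}

Nehari's theorem \cite{Ne}, that a holomorphic function with small Schwarzian
derivative is univalent, has by now several counterparts for conformal
immersions. Osgood and Stowe \cite{OS} found a version for Riemannian
manifolds, and Chuaqui, Duren and Osgood treated lifts of harmonic mappings to
minimal surfaces \cite{CDO1} and holomorphic curves \cite{CDO3}. Our subject is
the main result of Chuaqui's paper \cite{Ch}, Theorem 4.1 there and Theorem
\ref{main} here, which attaches an injectivity criterion for lifts to each
geodesically convex conformal metric on the unit disk $\D$. It is a case of a
general result of Stowe \cite[Corollary 12]{St} on the Ahlfors derivative of a
conformal immersion. We know Stowe's work through the account in \cite{Ch}, and
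the comparison that follows is with the proof given in \cite{Ch}.

That proof passes through a third order operator for space curves, Ahlfors'
Schwarzian $\Sch_1$. It starts from a formula for $\Sch_1$ along the lift of a
plane curve, adapted from \cite[Lemma 2]{CDO3}, which in turn rests on an
expression for $\Sch_1$ in terms of speed and curvature. It then computes the
Schwarzian of the change to the arclength of the metric, applies the chain
rule, and concludes with the theorem of Chuaqui and Gevirtz \cite{CG} on simple
curves. The shortest route we know to the required case of this last theorem is
the proof of \cite[Theorem 2]{CDO2}, which uses the M\"obius invariance of
$\Sch_1$, the speed and curvature formula, and Sturm comparison.

We shall do without $\Sch_1$ and all of its theory. The operator is useful in
those papers because it is unchanged by an inversion of space, whereas
minimality is lost. Our observation is that the effect of an inversion can be
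estimated directly on the surface, in a few lines, and that the curvature term
of the criterion is exactly large enough to absorb it (Lemma \ref{inversion}).
From there one can argue as for a holomorphic function.

The remaining ideas are not new. The function $U$ that we study along a
geodesic appears in \cite{CDO2} and in \cite[Section 7]{Ch}, where it is
controlled through $\Sch_1$; see also \cite{CDO4}. The scheme of excluding two
zeros of such a function goes back to \cite{Ne} and \cite{OS}. Lemma
\ref{geodesic} is a form, in complex notation, of the convexity estimates in
\cite{CO} and \cite[Theorem 4]{CDO1}, and our last step is the familiar maximum
principle proof of Sturm comparison. No result from these papers is assumed.

We close the Introduction with the notation and the classical formulas for
minimal surfaces that will be needed. Section 2 contains the estimate for
inversions, and Section 3 the statement and proof of the criterion. Section 4,
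which is not needed for that proof, shows that the same argument recovers the
associated convexity and distortion estimates.

\medskip

Let $f=h+\overline{g}$ be harmonic in $\D$, with $h$ and $g$ holomorphic. As in
\cite{Ch}, it is assumed throughout that
\[
e^{\sigma}=|h'|+|g'|>0 .
\]
When the dilatation $g'/h'$ is the square of a meromorphic function $q$, the
Weierstrass--Enneper lift
\[
\wf=\Bigl(\RR f,\ \operatorname{Im}f,\
2\operatorname{Im}\int_0^z h'q\,d\zeta\Bigr)
\]
is a conformal harmonic immersion of $\D$ into $\R^3$ with induced metric
$e^{2\sigma}|dz|^2$. With the dot product extended bilinearly to
$\mathbb{C}^3$, this means that
\begin{equation}\label{conformal}
\wf_{z\zb}=0,\qquad \wf_z\cdot\wf_z=0,\qquad
\wf_z\cdot\wf_{\zb}=\tfrac12e^{2\sigma}.
\end{equation}
Differentiating the last two equations in $z$ shows that
$\wf_{zz}-2\sigma_z\wf_z$ is orthogonal to $\wf_z$ and $\wf_{\zb}$. Thus, if
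$N$ is the unit normal,
\begin{equation}\label{gauss}
\wf_{zz}=2\sigma_z\wf_z+QN
\end{equation}
for a complex function $Q$. The second fundamental form is $2\RR\{Q\,dz^2\}$.
Hence the principal curvatures $\pm k$, $k\geq0$, and the Gaussian curvature
$K=-k^2=-e^{-2\sigma}\Delta\sigma$ satisfy
\begin{equation}\label{curvature}
2|Q|=e^{2\sigma}k,\qquad 4\sigma_{z\zb}=e^{2\sigma}k^2=e^{2\sigma}|K| .
\end{equation}

\section{Conformal Schwarzian and Inversion}

The conformal Schwarzian of a metric $e^{2\psi}|dz|^2$ is the function
\[
B(\psi)=2(\psi_{zz}-\psi_z^2),
\]
and the Schwarzian derivative of the harmonic mapping $f$ is, by definition,
$\Sch f=B(\sigma)$. If the lift is followed by the inversion
$w\mapsto (w-p)/|w-p|^2$, its conformal factor is divided by $|\wf-p|^2$. The
next lemma compares the two factors.

\begin{lemma}\label{inversion}
Let $p\in\R^3$, and put $\tau=\sigma-\log|\wf-p|^2$ on the open set where
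$\wf\neq p$. Then
\begin{equation}\label{key}
|B(\tau)-\Sch f|+2\tau_{z\zb}\leq e^{2\sigma}|K| .
\end{equation}
\end{lemma}

\begin{proof}
Write $X=\wf-p$, $R=|X|^2$ and $m=2(X\cdot N)/R$. Then
$R_z=2X\cdot\wf_z=X\cdot\wf_x-iX\cdot\wf_y$, and
\[
R_{zz}=2\sigma_zR_z+mQR,\qquad R_{z\zb}=e^{2\sigma},\qquad
|R_z|^2=e^{2\sigma}\bigl(R-\tfrac14m^2R^2\bigr).
\]
The first two equations come from \eqref{conformal} and \eqref{gauss}, and the
third from expanding $X$ in the orthonormal frame $e^{-\sigma}\wf_x$,
$e^{-\sigma}\wf_y$, $N$. Since $\tau_z=\sigma_z-R_z/R$, we obtain
\begin{align*}
B(\tau)-\Sch f&=-2\,\frac{R_{zz}-2\sigma_zR_z}{R}=-2mQ,\\
2\tau_{z\zb}&=2\sigma_{z\zb}-2\,\frac{RR_{z\zb}-|R_z|^2}{R^2}
=2\sigma_{z\zb}-\tfrac12e^{2\sigma}m^2 .
\end{align*}
By \eqref{curvature}, the left-hand side of \eqref{key} is therefore
\[
e^{2\sigma}\bigl(k|m|+\tfrac12k^2-\tfrac12m^2\bigr)
=e^{2\sigma}\bigl(|K|-\tfrac12(k-|m|)^2\bigr)\leq e^{2\sigma}|K| .\qedhere
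\]
\end{proof}

\section{Injectivity of the Lift}

We now state the criterion \cite[Theorem 4.1]{Ch}. The metric need not be
complete, no sign is assumed for its curvature, and the geodesics need not be
minimizing. When $\delta=\infty$ we read $\pi/\delta$ as $0$.

\begin{thm}\label{main}
Consider a harmonic mapping $f$ of $\D$ whose dilatation is the square of a
meromorphic function, and a conformal metric $\g=e^{2\rho}|dz|^2$ on $\D$. Let
$0<\delta\leq\infty$ be such that each pair of points of $\D$ is connected by a
$\g$-geodesic of length less than $\delta$. If
\begin{equation}\label{criterion}
\left|\Sch f-2(\rho_{zz}-\rho_z^2)\right|+e^{2\sigma}|K|
\leq\frac{2\pi^2e^{2\rho}}{\delta^2}+2\rho_{z\zb}
\end{equation}
throughout $\D$, then $\wf$ is injective.
\end{thm}

Besides Lemma \ref{inversion}, the proof needs one differentiation along a
geodesic, in which the surface plays no part.

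\begin{lemma}\label{geodesic}
Let $\tau$ be a real $C^2$ function on an open subset of $\D$, and let
$\gamma(s)$ be a unit speed $\g$-geodesic in that set. Then
$U=e^{(\rho-\tau)/2}\circ\gamma$ satisfies
\[
2e^{2\rho}\,\frac{U''}{U}\geq
2\rho_{z\zb}-2\tau_{z\zb}-|B(\tau)-B(\rho)| .
\]
\end{lemma}

\begin{proof}
A unit speed geodesic satisfies $|\gamma'|=e^{-\rho}$ and
$\gamma''=-2\rho_z(\gamma')^2$. Put $\eta=(\rho_z-\tau_z)\gamma'$. Then
$U'/U=\RR\eta$, so that
\[
\frac{U''}{U}=\RR\eta'+(\RR\eta)^2\geq\RR\{\eta'+\eta^2\}.
\]
Because $(\rho_z-\tau_z)^2-2\rho_z(\rho_z-\tau_z)=\tau_z^2-\rho_z^2$, the
geodesic equation gives
\[
\eta'+\eta^2=\tfrac12\bigl(B(\rho)-B(\tau)\bigr)(\gamma')^2
+(\rho_{z\zb}-\tau_{z\zb})|\gamma'|^2 ,
\]
and the lemma follows on taking real parts.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $p\in\R^3$ and $\tau=\sigma-\log|\wf-p|^2$. The triangle inequality, Lemma
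\ref{inversion} and \eqref{criterion} give
\[
|B(\tau)-B(\rho)|+2\tau_{z\zb}\leq|\Sch f-B(\rho)|+e^{2\sigma}|K|
\leq\frac{2\pi^2e^{2\rho}}{\delta^2}+2\rho_{z\zb}.
\]
By Lemma \ref{geodesic}, along any unit speed geodesic $\gamma$ the continuous
function $U=\bigl(|\wf-p|\,e^{(\rho-\sigma)/2}\bigr)\circ\gamma$ satisfies
\begin{equation}\label{convex}
U''+\frac{\pi^2}{\delta^2}\,U\geq0\qquad\text{wherever } U>0 .
\end{equation}

Suppose that $\wf$ takes the value $p$ at two distinct points, and join them by
a unit speed geodesic $\gamma:[-l/2,l/2]\to\D$ with $0<l<\delta$. Then $U$
vanishes at both ends, but not identically, because $\wf$ is an immersion.
Choose $c$ with $\pi/\delta<c<\pi/l$. Since $\cos cs>0$ on $[-l/2,l/2]$, the
quotient $U(s)/\cos cs$ attains a maximum $A>0$ at an interior point $s_0$.
Thus $U(s_0)>0$, and $U(s)-A\cos cs$ attains its maximum value $0$ at $s_0$.
Hence
\[
U''(s_0)\leq-c^2A\cos cs_0=-c^2U(s_0)<-\frac{\pi^2}{\delta^2}\,U(s_0),
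\]
which contradicts \eqref{convex}.
\end{proof}

We recall three special cases. The Euclidean metric with $\delta=2$, and the
metric $e^{\rho}=1/(1-|z|^2)$ with $\delta=\infty$, give the conditions
\[
|\Sch f|+e^{2\sigma}|K|\leq\frac{\pi^2}{2}
\qquad\text{and}\qquad
|\Sch f|+e^{2\sigma}|K|\leq\frac{2}{(1-|z|^2)^2}
\]
of \cite{CDO1}. For $\rho=\sigma$, equation \eqref{curvature} reduces
\eqref{criterion} to $|K|\leq4\pi^2/\delta^2$, which is the condition of
\cite{Ch} for geodesically convex minimal disks.

\section{Convexity and Two-Point Distortion}

The study of boundary values and extensions in \cite{Ch} starts from a
differential inequality for $u_f=e^{(\rho-\sigma)/2}$, and for the analogous
function of $M\circ\wf$ when $M$ is a M\"obius transformation of space. Up to a
constant factor, the latter is either $u_f$ or $|\wf-p|\,u_f$ for some $p$. For
$|\wf-p|\,u_f$ the inequality in question is \eqref{convex}. For $u_f$ it
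follows in the same way with $\tau=\sigma$, for which \eqref{key} is immediate
from \eqref{curvature}.

Integrating \eqref{convex} gives a quantitative form of Theorem \ref{main}.
This bound can also be obtained by combining the estimate for $\Sch_1$ in
\cite{Ch} with \cite[Theorem 2]{CDO2}.

\begin{cor}
Assume \eqref{criterion}, and let $z_1,z_2$ be the endpoints of a $\g$-geodesic
of length $l$, where $0<l<\delta$. Then
\[
u_f(z_1)\,u_f(z_2)\,|\wf(z_1)-\wf(z_2)|\geq
\frac{\delta}{\pi}\sin\frac{\pi l}{\delta},
\]
the right-hand side being read as $l$ when $\delta=\infty$.
\end{cor}

\begin{proof}
Parametrize the geodesic by arclength on $[0,l]$, starting at $z_1$, and form
$U$ with $p=\wf(z_1)$. The last step in the proof of Theorem \ref{main},
applied to subarcs, shows that $U>0$ on $(0,l]$. The quotient
$(\wf(\gamma(s))-p)/s$ extends to a nonvanishing $C^1$ function on $[0,l]$, so
$U\in C^1[0,l]$, with $U(0)=0$ and $U'(0)=1/u_f(z_1)$.

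Let $y(s)=(\delta/\pi)\sin(\pi s/\delta)$, or $y(s)=s$ if $\delta=\infty$. The
function $U'y-Uy'$ vanishes at $0$ and is nondecreasing by \eqref{convex}.
Hence $U/y$ is nondecreasing on $(0,l]$, and $U(l)\geq U'(0)\,y(l)$, which is
the assertion.
\end{proof}

\end{document}
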